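\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.25cm,right=2.25cm,top=3.5cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{Rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathbf{H}}
\newcommand{\hf}{\mathbf{H}_{\mathrm{fin}}}
\newcommand{\ve}{\mathbf{V}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\bs}{\widetilde{\mathbf{B}}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
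\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Lip}{Lip}

\title{Ergodicity and mixing of shell models driven by degenerate L\'evy noise with a general jump law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the GOY and Sabra shell models, with arbitrary viscosity, driven by a noise $\sum_j\beta_jl_j(t)e_j$. Here $(\beta_j)$ is a bounded sequence and the $l_j$ are i.i.d.\ real L\'evy processes with a non-zero L\'evy measure and an $L\log L$ moment. We prove that there is a unique invariant measure, which attracts every solution, under an algebraic condition on the forced modes. For the standard parameters, three real modes in the first two shells suffice. The only noises excluded are those of bounded variation which have a non-zero drift and jumps of a single sign. For these we show that there are finitely many ergodic measures. Under an exponential moment the convergence to the unique invariant measure is exponential. The L\'evy measure needs no density and no small jumps, so that three standard Poisson processes are admissible. Cylindrical noise is admissible too. The proof varies the jump times. It rests on a trace inequality for the projection onto the span of the resulting variations of the solution.
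\end{abstract}

\maketitle

\section{Introduction}

Shell models reduce the energy cascade of a turbulent flow to a chain of equations for complex amplitudes $u_n$, $n\ge1$, attached to the wave numbers $k_n=k_0\lambda^n$, where $k_0>0$ and $\lambda>1$. They keep the viscous damping and the energy preserving quadratic term of the Navier--Stokes equations, but only nearby shells interact. With $a,b\in\RR$, and with amplitudes of non-positive index set to zero, the interaction is
\[
\bb(u,v)_n=i\big(ak_{n+1}\bar u_{n+1}\bar v_{n+2}+bk_n\bar u_{n-1}\bar v_{n+1}-ak_{n-1}\bar u_{n-1}\bar v_{n-2}-bk_{n-1}\bar u_{n-2}\bar v_{n-1}\big)
\]
in the GOY model, and
\[
\bb(u,v)_n=-i\big(ak_{n+1}\bar u_{n+1}v_{n+2}+bk_n\bar u_{n-1}v_{n+1}+ak_{n-1}u_{n-1}v_{n-2}+bk_{n-1}u_{n-2}v_{n-1}\big)
\]
in the Sabra model. The standard choice is $a=1$, $b=-1/2$. See \cite{CLT} for the deterministic theory.

A force made of random impulses is naturally described by a L\'evy process. This leads to the equation
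\begin{equation}\label{main}
du+[\kappa\rA u+\bb(u,u)]\,dt=f\,dt+\sum_{j\ge1}\beta_j\,dl_j(t)\,e_j,\qquad u(0)=x,
\end{equation}
where $\kappa>0$, $(\rA u)_n=k_n^2u_n$, the force $f$ is constant, $e_{2n-1},e_{2n}$ is a real orthonormal basis of the $n$-th shell, and the $l_j$ are i.i.d.\ real L\'evy processes with L\'evy measure $\nu$. Bessaih, Hausenblas and Razafimandimby \cite{BHR} proved that \eqref{main}, with $f=0$, has a unique invariant measure. They force every mode, with amplitude $k_n^{-2\theta}$ in the $n$-th shell for some $\theta\in(\frac14,\frac12)$. Their measure $\nu$ has a $C^1$ density with a bound on its logarithmic derivative, has all moments of order at least one, and satisfies an order condition at the origin and a small deviation condition. They leave the cylindrical case open.

Our main result, Theorem \ref{MAIN}, removes the density, the order condition and the decay of $\beta_j$, and it lowers the moment assumption to $L\log L$. The noise may also be highly degenerate. If $a+b\neq0$, it is enough to force the first two shells, whatever the viscosity and the size of the noise. The small deviation condition is needed only if all jumps have the same sign, and it holds automatically in the absence of drift. We obtain uniqueness of the invariant measure, convergence from every initial state, and an exponential rate when $\nu$ has an exponential moment. For instance, with the standard parameters and independent Poisson processes $N_1,N_2,N_3$ of a common rate, the equation
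\[
du+[\kappa\rA u+\bb(u,u)]\,dt=e_1\,dN_1+e_2\,dN_2+e_3\,dN_3
\]
is exponentially mixing for every $\kappa>0$.

In this example the strong Feller property, on which \cite{BHR} is based, is not available. The solution on a bounded interval depends on finitely many random jump times, so its variations with respect to the noise span a finite dimensional space. We therefore take a stationary solution and consider the closed span $\CR_t$ of the variations due to \emph{all past} jumps. Let $Q_t$ be the projection onto $\CR_t$, and $\Pi_N$ the projection onto the first $N$ shells. The gaps in the spectrum of $\rA$ make $\tr(\Pi_NQ_t)$ non-decreasing, up to an error which vanishes as $N\to\infty$. This trace is also stationary, and we deduce that $Q_t$ is continuous in time, hence predictable. A bracket argument then shows that $\CR_t$ is the whole space. As a consequence, nearby solutions can be driven together by small shifts of the jump times.

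Let us compare this with earlier work. Exponential mixing for shell models with non-degenerate jump noise was obtained in \cite{FHR}. For degenerate Gaussian noise the theory is due to Hairer and Mattingly \cite{HM06,HM11}; see \cite{FGV} for the dyadic model and \cite{KNS} for bounded noise. The closest result for jumps is that of Peng, Zhai and Zhang \cite{PZZ}. They prove uniqueness for the 2D Navier--Stokes equations forced in four directions by a subordinated Brownian motion, whose subordinator has infinite activity and an exponential moment. Related results for other equations are in \cite{HPWZ,WZH,ZH}. The proof in \cite{PZZ} uses the Gaussian structure and the density of the jump times, and we have neither. Compound Poisson noise is treated in \cite{Ner} in the non-degenerate case, and in \cite{NR} for finite dimensional systems whose jumps have a positive density. Accessibility of the origin under degenerate symmetric jump noise is proved in \cite{WYZZ}.

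Several of our tools are borrowed. Differentiation in the jump times goes back to \cite{CP}, and was applied to ergodicity in finite dimension in \cite{Kul,BH}. The spectral gaps are those which give inertial manifolds in \cite{CLT}. For $\bb=0$, the monotonicity of our trace is that of the double bracket flow \cite{Bro}. Transforming the noise by a stabilising control is the method of \cite{Shi,KNS}, and a selection of finitely many controls by compactness also appears in \cite{LLL}. The passage from coupling to mixing follows \cite{HMS,BKS}. Our proof of accessibility adapts \cite{EM,BHR} and the saturation technique of \cite{AS,GHM}. To our knowledge, the continuity of $Q_t$ and its use are new.

The paper is arranged as follows. Section \ref{S2} fixes the notation and the assumptions. In Section \ref{S3} we solve \eqref{main} and derive the main theorem from a coupling estimate. That estimate is proved in Section \ref{S4}. Appendix \ref{AppA} contains the trace inequality, and Appendix \ref{AppB} collects the deterministic facts that we use.

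\section{Notation and Assumptions}\label{S2}

We regard $\h=\ell^2(\mathbb N;\mathbb C)$ as a real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and we fix $f\in\h$. We have $\rA e_j=\lambda_je_j$, where $\lambda_{2n-1}=\lambda_{2n}=k_n^2$. Let $\ve=D(\rA^{1/2})$ and $\|u\|=|\rA^{1/2}u|$. The projection $\Pi_N$ onto the first $N$ shells has rank $2N$, and $\hf=\bigcup_N\Pi_N\h$. A vector is \emph{simple} if it is supported in one shell. Weak convergence is written $\wto$, and $\|\mu-\mu'\|_{\rm TV}=\sup_U|\mu(U)-\mu'(U)|$. The letters $c,C$ denote positive constants which may vary.

In both models,
\begin{gather}
|\bb(u,v)_n|\le Ck_n\sum_{|p-n|\le2}|u_p|\sum_{|p-n|\le2}|v_p|,\label{loc}\\
\langle\bb(u,v),v\rangle=0\quad(u\in\h,\ v\in\ve),\qquad\bb(\xi,\xi)=0\quad(\xi\text{ simple}).\label{canc}
\end{gather}
The bound \eqref{loc} gives
\begin{equation}\label{Best}
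\begin{gathered}
|\bb(u,v)|+|\bb(v,u)|\le C|u|\,\|v\|,\quad\|\bb(u,v)\|_{\ve^*}\le C|u||v|,\quad\|\bb(u,u)\|_{\ve^*}^2\le C\sum_n|u_n|^4,\\
|\langle\bb(w,u),w\rangle|\le C\|w\|^2\sup_nk_n^{-1}|u_n|.
\end{gathered}
\end{equation}
We put
\begin{gather*}
\bs(u,v)=\bb(u,v)+\bb(v,u),\qquad F(u)=f-\kappa\rA u-\bb(u,u),\\
\gamma(u)=\sup_{w\in\ve,\,|w|=1}\Big(|\langle\bb(w,u),w\rangle|-\frac\kappa2\|w\|^2\Big)^+,\qquad|u|_N^2=\sum_n\min\{1,k_n^2/k_N^2\}\,|u_n|^2.
\end{gather*}
The function $\gamma$ is convex and $\gamma(u)\le C|u|^2$, so $\gamma$ is continuous on $\h$.

Let $\mathcal V$ be the space of vector fields $p\circ\Pi_N$, where $N\ge1$ and $p$ is a real polynomial map of $\Pi_N\h$ into itself. By \eqref{loc}, it contains the affine fields
\[
X_\xi(u)=DF(u)\xi=-\kappa\rA\xi-\bs(u,\xi),\qquad\xi\in\hf.
\]
By \eqref{canc}, $X_{e_j}(u)$ does not depend on the coordinate $\langle u,e_j\rangle$.

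\begin{assum}\label{Noise}
The real sequence $(\beta_j)$ is bounded. The $l_j$ are i.i.d.\ real L\'evy processes whose L\'evy measure satisfies $\nu\ne0$ and $\int_{|z|>1}|z|\log|z|\,\nu(dz)<\infty$.
\end{assum}

A drift and a Gaussian part are allowed. Multiplying the $l_j$ by a constant, we assume that $|\beta_j|\le1$. Let $E_0=\spn\{e_j:\beta_j\ne0\}$.

\begin{assum}\label{Sat}
If a linear space $E$ satisfies $E_0\subset E\subset\hf$, and contains $\bs(\xi,\xi')$ whenever $\xi,\xi'\in E$ and $\xi$ is simple, then $E=\hf$.
\end{assum}

\begin{Rem}\label{RemSat}
Assumption \ref{Sat} holds in each of the following cases:
\begin{enumerate}[(1)]
\item $\beta_j\ne0$ for all $j$;
\item $a+b\ne0$ and $\beta_1\beta_2\beta_3\beta_4\ne0$;
\item $b(a+b)\ne0$ and $\beta_1\beta_2\beta_3\ne0$.
\end{enumerate}
Indeed, let $\xi$ and $\xi'$ lie in the shells $n$ and $n+1$. Then $\bs(\xi,\xi')$ is supported in the shells $n-1$ and $n+2$. Its component in the latter is $-i(a+b)k_{n+1}$ times $\xi_n\xi'_{n+1}$ or its conjugate. This gives (2) by induction. In case (3), the first shell and $e_3$ generate the third shell, and the first and third shells generate the second.
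\end{Rem}

A real L\'evy process $l$ has the \emph{small deviation property} if $\PP(\sup_{[0,T]}|l|<\eps)>0$ for all $T,\eps>0$.

\begin{assum}\label{Acc}
At least one of the following holds.
\begin{enumerate}[(i)]
\item $f=0$ and $l_1$ has the small deviation property.
\item $\nu$ charges both $(0,\infty)$ and $(-\infty,0)$.
\end{enumerate}
\end{assum}

\begin{Rem}\label{RemAcc}
A real L\'evy process has the small deviation property if it has unbounded variation, or if it has bounded variation and equals the sum of its jumps; see \cite{Sim} and \cite[Proposition 1.1]{AD}. Thus, for $f=0$, Assumption \ref{Acc} can fail only if $l_1$ has bounded variation, jumps of a single sign and a non-zero drift.
\end{Rem}

For the rate of convergence we will use the condition
\begin{equation}\label{expm}
\int_{|z|>1}e^{\alpha|z|}\,\nu(dz)<\infty\quad\text{for some }\alpha>0.
\end{equation}
Assumptions \ref{Noise} and \ref{Sat} are in force from now on. Assumption \ref{Acc} and \eqref{expm} are used only where stated.

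\section{Ergodicity of the stochastic shell models}\label{S3}

\subsection{Resolvability of problem \eqref{main}}
Since the noise may be cylindrical, we do not ask for bounded paths in $\h$.

\begin{Def}
A solution of \eqref{main} is an adapted process with c\`adl\`ag coordinates which, almost surely, belongs to $L^4(0,T;\h)$ for all $T$ and satisfies the integral form of \eqref{main} in each coordinate.
\end{Def}

\begin{prop}\label{WP}
For each $x\in\h$ there is a unique solution $u(t,x)$. It is a Markov process in $\h$, and
\begin{equation}\label{wF}
u(t^i,x^i)\to u(t,x)\ \text{ in probability whenever }x^i\wto x\text{ and }t^i\to t>0.
\end{equation}
There are $q\in(0,1)$ and an integrable function $\Xi\ge1$ of the noise on $[0,1]$ such that
\begin{gather}
|u(1,x)|\le q|x|+\Xi,\qquad\int_0^1\gamma(u(t,x))\,dt\le C_0(|x|+\Xi),\label{path}\\
\EE|u(t,x)|\le C_0(q^t|x|+1),\qquad t\ge0.\label{mom}
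\end{gather}
Under \eqref{expm}, $\EE e^{\alpha\Xi}<\infty$ for some $\alpha>0$. Finally, for a random initial state with $\EE|x|<\infty$,
\begin{equation}\label{tail}
\lim_{N\to\infty}\EE\min\Big\{N,\int_0^1|u(t,x)|_N^2\,dt\Big\}=0.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the stochastic convolution.} For a c\`adl\`ag path $g$ let
\[
I_jg(t)=g(t)-\kappa\lambda_j\int_0^te^{-\kappa\lambda_j(t-s)}g(s)\,ds,
\]
so that $\sup|I_jg|\le2\sup|g|$. Put $\fS_j=\beta_jI_jl_j$ and $\fS=\sum_j\fS_je_j$. Write $l_j=l_j'+l_j''$, where $l_j''$ is the sum of the jumps of modulus greater than one, and let $\Sigma_j$ be the variation of $l_j''$ on $[0,1]$. Each cumulant of $I_jl_j'(t)=\int_0^te^{-\kappa\lambda_j(t-s)}dl_j'(s)$ is $O(\lambda_j^{-1})$, uniformly in $t$. Together with the triangle inequality for the large jumps, this gives
\begin{equation}\label{OU}
\EE|I_jl_j'(t)|^2+\EE|I_jl_j'(t)|^4+\EE|I_jl_j''(t)|\le C\lambda_j^{-1},\qquad\int_0^1|I_jl_j''|^4dt\le C\lambda_j^{-1}\Sigma_j^4.
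\end{equation}
In particular $\EE|\fS_j(t)|\le C\lambda_j^{-1/2}$. Hence $\fS(t)\in\h$ a.s.\ for each $t$, and $\fS$ is continuous in probability.

By \eqref{Best} we can fix $\eps>0$ so that $|\langle\bb(w,Z),w\rangle|\le\frac\kappa4\|w\|^2$ whenever $|\langle Z,e_j\rangle|\le\eps\lambda_j^{1/2}$ for all $j$. Fix $j_0\ge1$ with $4\lambda_j^{1/8}\le\eps\lambda_j^{1/2}$ for $j>j_0$. Let $\Omega_j=\Omega$ for $j\le j_0$, and for $j>j_0$ let
\[
\Omega_j=\{\Sigma_j>\lambda_j^{1/8}\}\cup\Big\{\sup_{[0,1]}|l_j'|>\lambda_j^{1/8}\Big\}\cup\Big\{\int_0^1|I_jl_j'|^4dt>\lambda_j^{-1/2}\Big\}.
\]
Then $\PP(\Omega_j)\le C\lambda_j^{-1/8}$, and outside $\Omega_j$ we have
\begin{equation}\label{good}
\sup_{[0,1]}|\fS_j|\le\eps\lambda_j^{1/2},\qquad\int_0^1\fS_j^4\,dt\le C\lambda_j^{-1/2}.
\end{equation}
By the Borel--Cantelli lemma and Minkowski's inequality, $\fS\in L^4(0,1;\h)$ a.s. The same argument applies on any bounded interval.

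Now Lemma \ref{Det}, applied to $u-\fS$, gives existence and \eqref{wF}. It also gives uniqueness. Indeed, for any solution $\bb(u,u)\in L^2(0,T;\ve^*)$, so $u-\fS$ belongs to the class considered in that lemma. The Markov property follows from uniqueness and the independence of increments.

\emph{Step 2: a second decomposition.} Let $\theta=\eps\lambda_1^{1/2}/2$. Let $\hat l_j$ be the step process which starts at $0$ and is reset to the current value of $l_j'$ whenever $|l_j'-\hat l_j|$ exceeds $\theta$. Its steps are at most $1+\theta$ in modulus, and the times between them are positive and i.i.d. So its variation $\hat\Sigma_j$ on $[0,1]$ has exponential moments. Put
\[
W_j=1+\Sigma_j+\hat\Sigma_j,\qquad W=\sum_jW_j\mathbf 1_{\Omega_j}\ge1.
\]
Assumption \ref{Noise} gives $\EE\Sigma_1\log^+\Sigma_1<\infty$, and \eqref{expm} gives an exponential moment of $\Sigma_1$; see \cite[Theorem 25.3]{Sato}. Since $\lambda_j$ grows geometrically, $\sum_j\EE[\Sigma_j;\Sigma_j>\lambda_j^{1/8}]<\infty$. The other two events defining $\Omega_j$ are independent of $\Sigma_j$, and $\EE[1+\hat\Sigma_j;\Omega_j]\le C\PP(\Omega_j)^{1/2}$. Therefore $\EE W<\infty$.

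Define $Z=\sum_jZ_je_j$ by $Z_j=\fS_j$ outside $\Omega_j$ and $Z_j=\beta_jI_j(l_j'-\hat l_j)$ on $\Omega_j$. In the second case $|Z_j|\le2\theta$. With \eqref{good} we get
\[
|Z_j|\le\eps\lambda_j^{1/2},\qquad\int_0^1\Big(|Z|^2+\sum_jZ_j^4\Big)dt\le CW,\qquad|Z(t)|\le CW+\sum_j|\fS_j(t)|.
\]
The path $v=u-Z$ has finitely many jumps in $[0,1]$, of total size at most $W$. Between them $\dot v=f-\kappa\rA v-\bb(v+Z,v+Z)$. By \eqref{canc}, \eqref{Best} and the choice of $\eps$,
\[
\frac d{dt}|v|^2+\kappa\|v\|^2\le g:=C\Big(1+\sum_jZ_j^4\Big).
\]
Thus $\big(e^{\kappa\lambda_1t}|v(t)|^2+e^{\kappa\lambda_1}\int_t^1g\big)^{1/2}$ does not increase between jumps, and at a jump it increases by at most $C|\Delta v|$. This proves the first of the bounds
\[
|v(t)|\le e^{-\kappa\lambda_1t/2}|x|+CW,\qquad\int_0^1\|v\|^2dt\le C(|x|+W)^2.
\]
The second follows by integration, because the jumps add at most $2W\sup|v|$ to $|v|^2$. Since $\gamma(v+Z)\le C\|v\|$, we obtain \eqref{path} with $q=e^{-\kappa\lambda_1/2}$ and
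\[
\Xi=C\sum_jY_j,\qquad Y_j=W_j\mathbf 1_{\Omega_j}+|\fS_j(1)|.
\]
We also obtain $\EE|u(t,x)|\le|x|+C$ for $t\le1$, and \eqref{mom} follows by iteration.

The $Y_j$ are independent and $Y_j\le CW_j$. Under \eqref{expm} we have $\EE Y_j\le C\lambda_j^{-1/16}$, and for small $\alpha$,
\[
\EE e^{\alpha Y_j}\le1+\alpha(\EE Y_j)^{1/2}(\EE Y_je^{2\alpha Y_j})^{1/2}\le1+C\lambda_j^{-1/32}.
\]
So $\Xi$ has an exponential moment. Lastly, $|v|_N\le\|v\|/k_N$ and $\min\{N,y\}\le\sqrt{Ny}$. Hence the expectation in \eqref{tail} is at most $C\sqrt Nk_N^{-1}\EE(|x|+W)+2\EE\int_0^1|Z|_N^2dt$. This tends to zero, the last term by dominated convergence.
\end{proof}

Let $\CP_t\Phi(x)=\EE\Phi(u(t,x))$, and let $\CP_t(x,\cdot)$ be the law of $u(t,x)$. By \eqref{wF} this semigroup is Feller.

\begin{lem}\label{Tight}
The invariant probability measures form a non-empty weakly compact set, and their first moments are at most $C_0$. If $T^i\to\infty$ and $|x^i|=O(T^i)$, then the measures $\mu^i=\frac1{T^i}\int_0^{T^i}\CP_t(x^i,\cdot)\,dt$ have a subsequence converging weakly to an invariant measure.
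\end{lem}

\begin{proof}
By \eqref{wF}, the family $\{\CP_1(x,\cdot):|x|\le R\}$ is compact, hence tight. So $\CP_1$ maps every set of measures with bounded first moments to a tight set. The $\mu^i$ have bounded first moments by \eqref{mom}, and $\|\mu^i\CP_s-\mu^i\|_{\rm TV}\le s/T^i$. With the Feller property this proves the last assertion. If $\mu$ is invariant, then $\int\min\{|x|,R\}\,d\mu\le\int\min\{C_0(q^t|x|+1),R\}\,d\mu$. Letting $t\to\infty$ and then $R\to\infty$ gives the moment bound. The invariant measures therefore form a tight closed set.
\end{proof}

\subsection{Uniqueness of the invariant measure and mixing}
Let $\Gamma_t(x)=\int_0^t\gamma(u(s,x))\,ds$. The difference $w=u(\cdot,y)-u(\cdot,x)$ solves $\dot w=-\kappa\rA w-\bb(u(\cdot,y),w)-\bb(w,u(\cdot,x))$. Hence
\begin{equation}\label{sync}
|u(t,y)-u(t,x)|\le e^{\Gamma_t(x)}|y-x|.
\end{equation}
Put $C_1=(C_0+1)/(1-q)$. Summing \eqref{path} over unit intervals, we find for integers $T\ge1$ that
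\begin{equation}\label{Lyap}
\Gamma_T(x)+C_1|u(T,x)|\le(C_1-1)|x|+S_T.
\end{equation}
Here $S_T$ is $C_0+C_1$ times a sum of $T$ independent copies of $\Xi$. We write $\EE S_T=\sigma T$, and we measure distances by
\[
\rho(x,y)=e^{C_1|x|}|x-y|.
\]
The following coupling estimate is proved in Section \ref{S4}. In it, $\omega$ denotes the noise on $[0,T]$.

\begin{prop}\label{Coup}
There are an integer $T\ge1$ and $\delta,C_*>0$ with the following property. For $|x-y|\le\delta$ there are a transformation $\Theta$ of the noise and a random variable $\chi$, both measurable in $(x,y,\omega)$, such that
\[
\|\PP\circ\Theta^{-1}-\PP\|_{\rm TV}\le C_*|x-y|,\qquad|\chi|\le C_*,\qquad\EE(S_T+\chi)\le-1,
\]
and, almost surely,
\[
\rho\big(u(T,x,\omega),u(T,y,\Theta\omega)\big)\le e^{S_T+\chi}\rho(x,y).
\]
\end{prop}

We need two more propositions, whose proofs follow that of the main theorem. The first replaces the strong Feller property.

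\begin{prop}\label{ASF}
For all $R,\eta>0$ there is $\delta'>0$ such that, if $|x|\le R$ and $|x-y|\le\delta'$, then
\[
\limsup_{t\to\infty}|\CP_t\Phi(x)-\CP_t\Phi(y)|\le\eta\|\Phi\|_\infty
\]
for every bounded Lipschitz function $\Phi$.
\end{prop}

\begin{prop}\label{IRR}
Let Assumption \ref{Acc} hold. There is $x_*\in\h$ such that, for every neighbourhood $U$ of $x_*$ and every $R>0$, we have $\inf_{|x|\le R}\CP_n(x,U)>0$ for all large integers $n$.
\end{prop}

We can now state the main result.

\begin{thm}\label{MAIN}
Let $\kappa>0$, and let Assumptions \ref{Noise} and \ref{Sat} hold.
\begin{enumerate}[(a)]
\item The set of ergodic invariant measures of \eqref{main} is non-empty and finite. For every invariant measure $\mu$ and every $N$, the image of $\mu$ under $\Pi_N$ has a Lebesgue density. If $\sum_j\beta_j^2<\infty$, then $\mu(\ve)=1$.
\item If Assumption \ref{Acc} also holds, then the invariant measure $\mu$ is unique, and $\CP_t(x,\cdot)\to\mu$ weakly as $t\to\infty$ for every $x\in\h$.
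\item If Assumption \ref{Acc} and \eqref{expm} hold, then there are $c,C>0$ such that
\[
\Big|\CP_t\Phi(x)-\int\Phi\,d\mu\Big|\le Ce^{-ct}(1+|x|)^{1/2}\big(\|\Phi\|_\infty+\Lip\Phi\big)
\]
for all $t\ge0$, all $x\in\h$ and all bounded Lipschitz functions $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma \ref{Tight}, ergodic measures exist, and some compact set $\mathcal K$ is charged by all of them. By the ergodic theorem, each ergodic $\mu$ is the weak limit of $\frac1t\int_0^t\CP_s(x_\mu,\cdot)\,ds$ for some $x_\mu\in\mathcal K$. Apply Proposition \ref{ASF} with $\eta=1$ and a ball containing $\mathcal K$. If $|x_\mu-x_{\mu'}|\le\delta'$, then $\|\mu-\mu'\|_{\rm TV}\le\frac12$. Distinct ergodic measures are mutually singular, so $\mu=\mu'$. The points $x_\mu$ are thus $\delta'$-separated, and there are finitely many of them.

The densities are obtained in Lemma \ref{Dens}. By \eqref{OU}, $\EE\|\fS(t)\|\le C(\sum_j\beta_j^2)^{1/2}+C\sum_j\lambda_j^{-1/2}$. If this is finite, then $u(t)\in\ve$ for almost all $(t,\omega)$, because $u-\fS\in L^2(0,1;\ve)$. Invariance gives $\mu(\ve)=1$.

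(b) Fix $\eta>0$. Choose a neighbourhood $U$ of $x_*$ such that the conclusion of Proposition \ref{ASF} holds for every pair of points of $U$. Consider independent solutions starting from $x$ and $y$, at integer times. By \eqref{mom} and Fatou's lemma, the pair a.s.\ visits some bounded set infinitely often. By Proposition \ref{IRR} and the Markov property, it a.s.\ reaches $U\times U$. Conditioning at the hitting time and using Fatou's lemma, we get
\[
\limsup_{t\to\infty}|\CP_t\Phi(x)-\CP_t\Phi(y)|\le\eta\|\Phi\|_\infty.
\]
Let $\eta\to0$, and integrate in $y$ against any invariant measure $\mu$. This gives $\CP_t\Phi(x)\to\int\Phi\,d\mu$, and hence also uniqueness.

(c) We use the weak Harris argument of \cite{HMS}. Since $S_T$ has an exponential moment, there is $\alpha\in(0,1)$ such that $\EE e^{\alpha(S_T+\chi)}\le1-\alpha/2$ in Proposition \ref{Coup}, uniformly in $x,y$. Take $\Lambda\ge\max\{1,1/\delta,4C_*/\alpha\}$ and put
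\[
d(x,y)=\min\{1,\Lambda\rho(x,y)^\alpha,\Lambda\rho(y,x)^\alpha\}.
\]
Let $\mathcal W_d$ denote the infimum of the mean of $d$ over all couplings of two measures. If $d(x,y)<1$, then $|x-y|\le d(x,y)/\Lambda\le\delta$. Apply Proposition \ref{Coup}, after exchanging $x$ and $y$ if necessary, and correct the second marginal by a maximal coupling. This gives
\[
\mathcal W_d(\CP_T(x,\cdot),\CP_T(y,\cdot))\le(1-\alpha/2)d(x,y)+C_*|x-y|\le(1-\alpha/4)d(x,y).
\]
As $d\le1$, it follows that $\CP_T$ does not increase $\mathcal W_d$. So the last bound holds at all positive multiples of $T$.

Write $V=|x|+|y|$ and $K_0=2C_0$. Choose a neighbourhood $U$ of $x_*$ with $d\le\frac12$ on $U\times U$. Choose a multiple $t_0$ of $T$ with $C_0q^{t_0}\le\frac14$ and $\inf_{|x|\le4K_0}\CP_{t_0}(x,U)>0$. Using the independent coupling when $d=1$, we find $c_0>0$ such that
\[
\mathcal W_d(\CP_{t_0}(x,\cdot),\CP_{t_0}(y,\cdot))\le(1-c_0)d(x,y)\quad\text{if }d(x,y)<1\text{ or }V\le4K_0.
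\]
Let $\tilde d=(d\,(1+\theta V))^{1/2}$, where $\theta>0$ and $(1-c_0)(1+\theta K_0)<1$. By the Cauchy--Schwarz inequality and \eqref{mom}, the same two measures satisfy
\[
\mathcal W_{\tilde d}^2\le\mathcal W_d\cdot(1+\theta V/4+\theta K_0).
\]
In the two cases above, this is at most $(1-c_0)(1+\theta K_0)\tilde d(x,y)^2$. In the remaining case it is at most $1+\theta V/2\le\frac{1+2\theta K_0}{1+4\theta K_0}\tilde d(x,y)^2$. Thus $\CP_{t_0}$ contracts $\mathcal W_{\tilde d}$ by a factor less than one. By \eqref{mom}, $\mathcal W_{\tilde d}(\CP_s(x,\cdot),\mu)\le C(1+|x|)^{1/2}$ for $s\le t_0$. Since $\tilde d(x,y)\ge\min\{1,|x-y|\}$, iteration proves (c).
\end{proof}

\begin{Rem}
For the GOY and Sabra models, the hypotheses of \cite{BHR} imply Assumptions \ref{Noise}, \ref{Sat} and \ref{Acc}(i), and $\sum_j\beta_j^2<\infty$. So Theorem \ref{MAIN} contains the main theorem of that paper. The choice $\beta_j\equiv1$ settles uniqueness in the cylindrical case. Two cases are not settled here. We do not prove uniqueness when Assumption \ref{Acc} fails, for example for compensated Poisson processes, where only part (a) applies. We also do not treat jumps without an $L\log L$ moment, such as stable noise of index at most one.
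\end{Rem}

\begin{proof}[Proof of Proposition \ref{ASF}]
Let $K>0$, to be chosen below, and put $r_n=e^{K-n/2}\rho(x,y)$. Assume that $r_0\le\delta$. We construct a chain $(x^n,y^n)$, starting at $(x,y)$, from independent copies of the noise on $[0,T]$. Let $\tau$ be the first $n$ with $\rho(x^n,y^n)>r_n$. A step starting at a time $n<\tau$ is made as in Proposition \ref{Coup}. In all later steps both components use the same noise, and we set $\chi=-\sigma T-1$.

Denote by $S^n,\chi^n$ the variables of the $n$-th step. The $S^n$ are i.i.d.\ with mean $\sigma T$. The $\chi^n$ are uniformly bounded, with conditional means at most $-\sigma T-1$. By the law of large numbers and Azuma's inequality, we can choose $K$, independently of $x$ and $y$, so that
\[
\PP\Big(\sum_{i\le n}(S^i+\chi^i)\le K-\frac n2\ \text{ for all }n\Big)\ge1-\frac\eta4.
\]
On this event $\tau=\infty$. The law of $x^n$ is $\CP_{nT}(x,\cdot)$. The law of $y^n$ is within $C_*\sum_ir_i\le3C_*r_0$ of $\CP_{nT}(y,\cdot)$ in total variation. By \eqref{sync} and \eqref{Lyap}, on $\{\tau=\infty\}$ we have
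\[
\sup_{s\le T}|\CP_s\Phi(x^n)-\CP_s\Phi(y^n)|\le\EE\min\{2\|\Phi\|_\infty,\ r_ne^{S_T}\Lip\Phi\}\longrightarrow0.
\]
Hence the upper limit in the statement is at most $2\|\Phi\|_\infty(\eta/4+3C_*r_0)$. Since $r_0\le e^{K+C_1R}\delta'$, a small $\delta'$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IRR}]
By \eqref{mom} and the Markov property, it is enough to find one suitable $n$ for each pair $R,U$.

Suppose first that Assumption \ref{Acc}(i) holds, and take $x_*=0$. For all $n$ and $\eps>0$, the event
\[
\|\fS\|_{L^4(0,n;\h)}+|\fS(n)|<\eps
\]
has positive probability. Indeed, $(I-\Pi_N)\fS$ tends to zero a.s.\ in these norms, and the independent part $\Pi_N\fS$ is uniformly small with positive probability. By \eqref{energy}, on this event and for $|x|\le R$,
\[
|u(n,x)-\fS(n)|^2\le e^{C\sqrt n\,\eps^2}(e^{-\kappa\lambda_1n}R^2+C\eps^4).
\]
We take $n$ large and then $\eps$ small.

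Suppose now that Assumption \ref{Acc}(ii) holds. Let $\CA_t(x)=\supp\CP_t(x,\cdot)$, and write $x\succ y$ if $\CA_t(y)\subset\CA_t(x)$ for all $t>0$. We will prove that $x\succ y$ for all $x,y$. Then any $x_*\in\CA_1(0)$ will do. Indeed, for open $U\ni x_*$ the function $\CP_1(\cdot,U)$ is positive, and by \eqref{wF} it is weakly lower semicontinuous on closed balls.

The Feller property and \eqref{wF} give two facts.
\begin{enumerate}[(F1)]
\item If $y\in\CA_s(x)$, then $\CA_t(y)\subset\CA_{s+t}(x)$.
\item If $y^i\wto y$ and $t^i\to t>0$, then a closed set containing all $\CA_{t^i}(y^i)$ contains $\CA_t(y)$.
\end{enumerate}
The relation $\succ$ is transitive, and $\{y:x\succ y\}$ is closed by (F2). Define the group $G$ and the space $E$ by
\[
G=\{\zeta\in\hf:x\succ x+\zeta\text{ and }x\succ x-\zeta\text{ for all }x\},\qquad E=\spn G.
\]

\noindent\textbf{Claim I}: \emph{$E_0\subset E$.}

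Let $\beta_j\ne0$ and $0\ne z\in\supp\nu$. Add to $l_j$ one independent jump, whose time is uniform in $(0,\eps)$ and whose size has the law $\nu$ conditioned on $(z-\eps,z+\eps)$. The new noise has a law absolutely continuous with respect to the old one. Its density is a multiple of the number of jumps in $(0,\eps)\times(z-\eps,z+\eps)$. So the new solution at time $t$ lies in $\CA_t(x)$ a.s. By Lemma \ref{Det}, it tends to $u(t,x+\beta_jze_j)$ as $\eps\to0$. Thus $x\succ x+\beta_jze_j$.

The set $\{s\in\RR:x\succ x+se_j\text{ for all }x\}$ is therefore a closed semigroup with elements of both signs. Such a semigroup is a group, and the claim follows.

Let $\mathfrak h$ be the set of affine fields $X\in\mathcal V$ whose flows satisfy $x\succ e^{sX}x$ for all $x\in\h$ and $s\in\RR$. By Trotter's formula in finite dimension, $\mathfrak h$ is a linear space. Its constant elements belong to $G$. Conjugating a flow by a translation $\zeta\in G$ shows that $\partial_\zeta X=X(\cdot+\zeta)-X\in\mathfrak h$ for $X\in\mathfrak h$. Hence $\partial_\xi\mathfrak h\subset\mathfrak h$ for all $\xi\in E$.

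\noindent\textbf{Claim II}: \emph{If $\xi\in E$ is simple, then $X_\xi\in\mathfrak h$.}

Since $\xi$ may be replaced by its multiples, it is enough to show that $x\succ e^{X_\xi}x$. Dirichlet's approximation theorem gives $s^i\to\infty$ and $\zeta^i\in G$ such that $\zeta^i-s^i\xi\to0$ in a fixed finite dimensional space. By \eqref{canc}, $\bb(\zeta^i,\zeta^i)=o(s^i)$. Put $t^i=1/s^i$. The function $v^i=u(\cdot,x+\zeta^i)-\zeta^i-\fS$ starts at $x$ and solves
\[
\dot v^i=\big[f-\kappa\rA v^i-\bb(v^i+\fS,v^i+\fS)\big]+X_{\zeta^i}(v^i+\fS)-\bb(\zeta^i,\zeta^i).
\]
For a fixed $N$ we have $|X_{\zeta^i}(y)|\le Cs^i(1+|\Pi_Ny|)$. The energy estimate therefore bounds $v^i$ in $\h$ on $[0,t^i]$, uniformly in $i$.

Pass to the time variable $s^it\in[0,1]$. Each coordinate of the square bracket then contributes $O(1/s^i)$, each coordinate of $\fS$ tends uniformly to zero, and $X_{\zeta^i}/s^i\to X_\xi$. Hence $v^i(t^i)\wto e^{X_\xi}x$ a.s. Along a subsequence, $\fS(t^i)\to0$ a.s. So there are points $y^i\wto e^{X_\xi}x$ with $y^i+\zeta^i\in\CA_{t^i}(x+\zeta^i)$. By (F1),
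\[
\CA_{t-t^i}(y^i)\subset\CA_{t-t^i}(y^i+\zeta^i)\subset\CA_t(x+\zeta^i)\subset\CA_t(x),
\]
and (F2) proves the claim.

If $\xi,\xi'\in E$ and $\xi$ is simple, then the constant field $\bs(\xi,\xi')=-\partial_{\xi'}X_\xi$ lies in $\mathfrak h$, hence in $E$. By Assumption \ref{Sat}, $E=\hf$. Thus $\mathfrak h$ contains every $X_{e_j}$, and every constant field $\bs(y,e_j)$ with $y\in\h$. It follows that
\[
y\succ e^{sX_{e_j}}y+s\bs(y,e_j)=y-s\kappa\lambda_je_j+O(s^2),
\]
uniformly for $y$ in bounded sets. Iterating with small steps, we get $x\succ x+se_j$ for all $s$ and $j$. By density, $x\succ y$ for all $x,y$.
\end{proof}

\section{Analytic study of the linearized shell model}\label{S4}

Along a solution $u$, let $J_{s,t}$ be the evolution operator of
\begin{equation}\label{lin}
\dot w=DF(u(t))w=-\kappa\rA w-\bs(u(t),w);
\end{equation}
see Lemma \ref{Lin}. Fix $0\ne z_0\in\supp\nu$. A \emph{kick} is a pair $(s,j)$ such that $\beta_j\ne0$ and $|\Delta l_j(s)|>|z_0|/2$. For each $j$ the kicks form a Poisson process of finite rate. We define the finite dimensional spaces
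\[
\CR^m_{r,t}=\spn\{J_{s,t}X_{e_j}(u(s)):(s,j)\text{ is a kick},\ r<s\le t,\ j\le m\},
\]
and denote by $Q^m_{r,t}$ the orthogonal projections onto them. Formula \eqref{deriv} will show that $\CR^m_{r,t}$ is spanned by the derivatives of $u(t)$ in the times of these kicks.

\subsection{Density of the variations for a stationary solution}
Let $\mu$ be an invariant measure. By Kolmogorov's theorem there is a stationary solution $u(t)$, $t\in\RR$, with marginal law $\mu$. We use the completed filtration generated by $u$ and the past increments of the noise; the future increments are independent of it. Let $\CR_t$ be the closure of the increasing union $\bigcup_m\CR^m_{-m,t}$. Its projection $Q_t$ is the strong limit of $Q^m_{-m,t}$. The process $(u(t),Q_t)$ is stationary and adapted, and $J_{s,t}\CR_s\subset\CR_t$.

\begin{prop}\label{Cont}
Almost surely, $t\mapsto Q_t$ is strongly continuous.
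\end{prop}

\begin{proof}
It suffices to work on $[0,1]$. Let $\xi\in\Pi_N\h$ be a unit vector. Between kicks, Lemma \ref{Trace} applies to $Q^m_{-m,t}$. At a kick this projection increases by a non-negative operator. So the jump of $\langle Q^m_{-m,t}\xi,\xi\rangle$ lies between $0$ and the jump of $\tr(\Pi_NQ^m_{-m,t})$. By \eqref{tr1}, the sum of the latter jumps over $(0,1]$, plus $c\int_0^1D_N\,dt$, is at most
\[
\tr\big(\Pi_N(Q^m_{-m,1}-Q^m_{-m,0})\big)+C_2\int_0^1|u|_N^2\,dt.
\]
We integrate \eqref{tr2}, add the jumps, and let $m\to\infty$. For all $0\le s<t\le1$ this gives
\begin{equation}\label{mod}
|\langle(Q_t-Q_s)\xi,\xi\rangle|\le C\int_s^t(k_N^2+|u|^2)\,dr+CG_N,
\end{equation}
where $C$ does not depend on $N$, and
\[
G_N=\delta_N+C_2\int_0^1|u|_N^2\,dt\ge0,\qquad\delta_N=\tr\big(\Pi_N(Q_1-Q_0)\big).
\]
By stationarity $\EE\delta_N=0$. Moreover $\delta_N^-\le\min\{2N,C_2\int_0^1|u|_N^2dt\}$. By \eqref{tail} and Lemma \ref{Tight}, $\EE|\delta_N|=2\EE\delta_N^-\to0$. Thus $G_N\to0$ in probability, and a.s.\ along a subsequence.

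In \eqref{mod}, let $t-s\to0$, and then let $N\to\infty$ along this subsequence. We see that $\langle Q_t\xi,\xi\rangle$ is continuous for all $\xi\in\hf$. So $Q_t$ is weakly continuous. For orthogonal projections this implies strong continuity.
\end{proof}

\begin{prop}\label{Full}
Almost surely, $\CR_0=\h$.
\end{prop}

\begin{proof}
Consider the linear space
\[
\CX=\{X\in\mathcal V:X(u(0))\in\CR_0\text{ a.s.}\}.
\]
If $X\in\CX$, then a.s.\ $X(u(t))\in\CR_t$ for all $t$. This holds for rational $t$ by stationarity. It extends to all $t$ by Proposition \ref{Cont} and the right continuity of the coordinates of $u$.

\emph{Step 1: forced directions.} Fix $j$ with $\beta_j\ne0$. Suppose that $X\in\mathcal V$ satisfies $X(u(s))\in\CR_s$ at all kicks $(s,j)$, a.s. Being continuous and adapted, $Q_s$ is predictable. The compensation formula and stationarity give
\[
0=\EE\sum_{\substack{(s,j)\text{ kick}\\0<s\le1}}|(I-Q_s)X(u(s))|=\int_{|z|>|z_0|/2}\EE\big|(I-Q_0)X(u(0)+\beta_jze_j)\big|\,\nu(dz).
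\]
The set of $z$ with $X(\cdot+\beta_jze_j)\in\CX$ is closed, so it contains $z_0$.

This applies to $X_{e_j}$, by the definition of $\CR_s$. As $X_{e_j}$ does not depend on the $j$-th coordinate, we get $X_{e_j}\in\CX$. It also applies to every $X\in\CX$. By iteration, the polynomial $s\mapsto X(\cdot+se_j)$ then takes values in $\CX$ at infinitely many points, so all its coefficients lie in $\CX$. Hence $\CX$ is invariant under translations and derivatives along $E_0$.

\emph{Step 2: brackets with the drift.} By \eqref{loc}, the operator $\mathcal LX=DX\,F-DF\,X$ maps $\mathcal V$ into itself. We claim that $\mathcal L\CX\subset\CX$. For $X=p\circ\Pi_N\in\CX$, put
\[
y(t)=X\Big(u(t)-\sum_{j\le2N}\beta_j\big(l_j(t)-l_j(0)\big)e_j\Big),\qquad t\ge0.
\]
The translates of $X$ along $E_0$ span a finite dimensional subspace of $\CX$. So a.s.\ $y(t)\in\CR_t$ for all $t$. The path $y$ is absolutely continuous, and its right derivative is right continuous and equals $(DX\,F)(u(0))$ at $0$. By Duhamel's formula,
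\[
\frac1t\int_0^tJ_{s,t}\big[\dot y(s)-DF(u(s))y(s)\big]ds=\frac{y(t)-J_{0,t}y(0)}t\in\CR_t.
\]
The left side tends to $\mathcal LX(u(0))$ as $t\downarrow0$. By Proposition \ref{Cont}, this limit lies in $\CR_0$.

\emph{Step 3: all directions.} A direct computation gives, as operators on $\mathcal V$,
\[
[\partial_\xi,\mathcal L]X=DX\,X_\xi-DX_\xi\,X,\qquad[\partial_{\xi'},[\partial_\xi,\mathcal L]]=-\partial_{\bs(\xi,\xi')}.
\]
So the space $\{\xi\in\hf:\partial_\xi\CX\subset\CX\}$ contains $E_0$ and is stable under $\bs$. By Assumption \ref{Sat} it equals $\hf$. Thus all partial derivatives of a field $X\in\CX$, evaluated at $u(0)$, lie in $\CR_0$ a.s. Taylor's formula at $u(0)$ gives $X(0)\in\CR_0$ a.s.

Let $E$ be the space of constant fields in $\CX$. It contains $X_{e_j}(0)=-\kappa\lambda_je_j$ whenever $\beta_j\ne0$. If $\xi\in E$ and $\xi'\in\hf$, then $\bs(\xi,\xi')=\partial_{\xi'}\mathcal L\xi\in E$. By Assumption \ref{Sat} again, $E=\hf$, and the proposition follows.
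\end{proof}

\subsection{Contraction of the linearized equation}
We return to solutions with a deterministic initial state $x$.

\begin{lem}\label{Contr}
For every $K>0$ there are integers $m,T\ge1$ such that
\[
\PP\Big(\|(I-Q^m_{0,T})J_{0,T}\|_{\h\to\h}\le e^{\Gamma_T(x)-KT}\Big)\ge\frac12\qquad\text{whenever }|x|\le KT.
\]
\end{lem}

\begin{proof}
Choose $N$ with $\kappa k_N^2\ge8K$. For the solution starting at $x$, let
\[
p_m(x)=\PP\big(\tr(\Pi_N(I-Q^m_{0,m}))<\tfrac12\big).
\]
This trace is the sum of the squared distances from $e_1,\dots,e_{2N}$ to $\CR^m_{0,m}$. The vectors spanning $\CR^m_{0,m}$ are continuous in $x$, by Lemmas \ref{Det} and \ref{Lin}. So the trace is upper semicontinuous in $x$, and $p_m$ is lower semicontinuous.

For an invariant measure $\mu$, stationarity and Proposition \ref{Full} show that $\int p_m\,d\mu$ increases to $1$. The invariant measures form a compact set, so we can fix $m$ with $\int p_m\,d\mu>\frac9{10}$ for all of them. By Lemma \ref{Tight} and lower semicontinuity, for large $T$ we have
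\[
\frac1T\int_0^{T-m}\CP_tp_m(x)\,dt\ge\frac34\qquad\text{whenever }|x|\le KT.
\]
Call $t\in[m,T]$ good if $\tr(\Pi_N(I-Q^m_{t-m,t}))<\frac12$. By the Markov property, the other times in $[0,T]$ have expected measure at most $T/4$. With probability at least $\frac12$, the good times therefore have measure at least $T/2$.

Let $\phi$ be a unit vector orthogonal to $\CR^m_{0,T}$. Then $\phi(t)=J_{t,T}^*\phi$ is orthogonal to $\CR^m_{t-m,t}$. At a good time this gives $|\Pi_N\phi(t)|^2\le\frac12|\phi(t)|^2$, and so $\|\phi(t)\|^2\ge\frac12k_N^2|\phi(t)|^2$. On the above event, \eqref{adj} yields $|J_{0,T}^*\phi|\le\exp(\Gamma_T(x)-\kappa k_N^2T/8)$. The lemma follows by duality.
\end{proof}

\subsection{Shifting the jump times}
Fix $m$ and $T$. List the kicks in $(0,T)$ with $j\le m$ in a uniformly random order, as $(t_p,j_p)$, $p=1,\dots,M$. Let $z_p=\beta_{j_p}\Delta l_{j_p}(t_p)$. We represent the noise as $\omega=(\omega',\mathbf t)$, where $\mathbf t=(t_p)$, and $\omega'$ consists of $M$, the pairs $(j_p,z_p)$ and the rest of the noise. Given $\omega'$, the vector $\mathbf t$ is uniform in the cube $(0,T)^M$.

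Let $u$ be the solution with data $(x,\omega',\mathbf t)$. Let $u'$ be the solution with data $(x+\eps\xi,\omega',\mathbf t+\eps h)$, where $\mathbf t+\eps h$ lies in the cube. Put $\bar u=(u+u')/2$, and let $\bar J$ be the evolution operator along $\bar u$. As $F$ is quadratic, $F(u')-F(u)=DF(\bar u)(u'-u)$. Subtract from $u'-u$ the difference of the two sums of kicks, which vanishes at times $0$ and $T$. Duhamel's formula then gives
\begin{equation}\label{exact}
\frac{u'(T)-u(T)}\eps=\bar J_{0,T}\xi-\sum_{p=1}^M\frac{z_p}\eps\int_{t_p}^{t_p+\eps h_p}\bar J_{s,T}X_{e_{j_p}}(\bar u(s))\,ds.
\end{equation}
We draw two consequences.

First, let $\fS'$ be the stochastic convolution of the noise with these kicks removed. Let $O_L$ be the set of $\omega'$ for which $M$, all $|z_p|$, $\|\fS'\|_{L^4(0,T;\h)}$ and $\sup_{[0,T]}|\Pi_{m+4}\fS'|$ are at most $L$. Then $\PP(O_L)\to1$ as $L\to\infty$. By \eqref{energy} and Lemma \ref{Lin}, for $\eps\le1$ and $|\xi|\le1$,
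\begin{equation}\label{bdd}
|u'(T)-u(T)|\le C(L,R,m,T)\,\eps\qquad\text{if }\omega'\in O_L,\ |h|\le L,\ |x|\le R.
\end{equation}

Second, replace $(x,\xi,\eps)$ by $(x^i,\xi^i,\eps^i)$, where $x^i\wto x$, $\xi^i\wto\xi$ and $\eps^i\to0$. For almost every $\omega$ and every $h$, the quotient \eqref{exact} converges in $\h$ to
\begin{equation}\label{deriv}
J_{0,T}\xi-\mathcal Dh,\qquad\text{where }\ \mathcal Dh=\sum_{p=1}^Mz_ph_pJ_{t_p,T}X_{e_{j_p}}(u(t_p)).
\end{equation}
Indeed, $\bar u\to u$ in $L^4(0,T;\h)$ by Lemma \ref{Det}. So $\bar J\to J$ uniformly in operator norm, and $J_{0,T}$ is compact. Moreover, $X_{e_{j_p}}$ depends on finitely many coordinates, all different from the $j_p$-th. These are a.s.\ continuous at $t_p$, because independent L\'evy processes have no common jumps. By Lemma \ref{Det}, they converge uniformly near $t_p$. This proves the convergence. Note that the range of $\mathcal D$ is $\CR^m_{0,T}$.

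\begin{proof}[Proof of Proposition \ref{Coup}]
Take $m,T$ from Lemma \ref{Contr} with $K=4\sigma+4$. If $x=y$ or $|x|>KT$, take $\Theta$ to be the identity and $\chi=-KT$. The assertions then follow from \eqref{sync} and \eqref{Lyap}.

For the other pairs we use the set $\mathcal K=\{(x,\xi):|x|\le KT,\ |\xi|\le1\}$, which is compact and metrizable in the weak topology. Call a measurable field $h(\omega',\mathbf t)\in\RR^M$ \emph{$L$-admissible} if it has the following properties: $|h|\le L$; $h=0$ for $\omega'\notin O_L$; and on $O_L$ the map $\omega'\mapsto h(\omega',\cdot)$ takes finitely many values, each a $C^1$ field with compact support in the open cube. For such $h$ put
\[
\Theta_\eps(\omega',\mathbf t)=(\omega',\mathbf t+\eps h(\omega',\mathbf t)).
\]
For small $\eps$ this is a diffeomorphism of each cube, with Jacobian $1+O(\eps)$. Hence
\begin{equation}\label{TV}
\|\PP\circ\Theta_\eps^{-1}-\PP\|_{\rm TV}\le C_h\eps.
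\end{equation}
Define
\begin{align*}
\chi^h_\eps(x,\xi)&=\max\Big\{-KT,\ \log\frac{|u(T,x+\eps\xi,\Theta_\eps\omega)-u(T,x,\omega)|}\eps-\Gamma_T(x)\Big\},\\
\chi^h_0(x,\xi)&=\max\big\{-KT,\ \log|J_{0,T}\xi-\mathcal Dh|-\Gamma_T(x)\big\}.
\end{align*}
These variables are bounded by a constant which depends on $L$, but not otherwise on $h$, nor on $\eps$ or $(x,\xi)\in\mathcal K$. This follows from \eqref{bdd} on $O_L$, and from \eqref{sync} outside $O_L$.

Fix $(x,\xi)\in\mathcal K$. Let $h^0$ be the solution of least norm of $\mathcal Dh^0=Q^m_{0,T}J_{0,T}\xi$. Replace $h^0$ by $0$ where $|h^0|>L$ or $\omega'\notin O_L$. Then always $|J_{0,T}\xi-\mathcal Dh^0|\le|J_{0,T}\xi|\le e^{\Gamma_T(x)}$, so $\chi_0^{h^0}\le0$. By Lemma \ref{Contr}, for large $L$ we have $\chi_0^{h^0}=-KT$ with probability at least $\frac13$. Thus $\EE\chi_0^{h^0}\le-KT/3$. The field $h^0$ is a limit in probability of $L$-admissible fields. By bounded convergence, one of them satisfies $\EE\chi_0^h(x,\xi)<-KT/4$.

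By Lemma \ref{Det}, $\Gamma_T$ is continuous along weakly convergent sequences. So \eqref{deriv} and bounded convergence show that $\EE\chi^h_\eps<-KT/4$ on a weak neighbourhood of $(x,\xi)$ in $\mathcal K$, for all $\eps$ below some threshold. Cover $\mathcal K$ by finitely many such neighbourhoods, and let $\delta$ be smaller than all their thresholds.

Given $|x|\le KT$ and $0<|x-y|\le\delta$, put $\eps=|x-y|$ and $\xi=(y-x)/\eps$. Take the field $h$ of the first neighbourhood which contains $(x,\xi)$, and set $\Theta=\Theta_\eps$ and $\chi=\chi^h_\eps(x,\xi)$. Only finitely many fields are used, so \eqref{TV} and the bound on $\chi$ are uniform. We have $\EE(S_T+\chi)\le\sigma T-KT/4\le-1$. The inequality for $\rho$ follows from the definition of $\chi$ and \eqref{Lyap}.
\end{proof}

\begin{lem}\label{Dens}
For every invariant measure $\mu$ and every $N$, the measure $\mu\circ\Pi_N^{-1}$ is absolutely continuous.
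\end{lem}

\begin{proof}
Let $u(0)$ have law $\mu$, and take $T=m$. Given $u(0)$ and $\omega'$, the map $\mathbf t\mapsto\Pi_Nu(m)$ is Lipschitz by \eqref{bdd}. By \eqref{deriv}, its derivative is $-\Pi_N\mathcal D$ almost everywhere. This derivative is onto $\Pi_N\h$ when $\tr(\Pi_N(I-Q^m_{0,m}))<1$. By the coarea formula, the image of Lebesgue measure restricted to that set is absolutely continuous. So the singular part of $\mu\circ\Pi_N^{-1}$ has mass at most $\PP(\tr(\Pi_N(I-Q^m_{0,m}))\ge1)$. By Proposition \ref{Full} and stationarity, this tends to zero as $m\to\infty$.
\end{proof}

\appendix

\section{A trace inequality}\label{AppA}

Let $u\in L^2(s,T;\h)$. Let $Q=Q(t)$ be the orthogonal projection onto $J_{s,t}\CR$, where $\CR$ is a finite dimensional subspace of $\ve$. Write $Q^\perp=I-Q$, $Q_{ij}=\langle Qe_i,e_j\rangle$ and
\[
D_N=\sum_{i\le2N<j}\lambda_jQ_{ij}^2.
\]

\begin{lem}\label{Trace}
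The map $t\mapsto Q(t)$ is absolutely continuous. For almost every $t$, every $N$ and every unit vector $\xi\in\Pi_N\h$,
\begin{align}
\frac d{dt}\tr(\Pi_NQ)&\ge cD_N-C_2|u|_N^2,\label{tr1}\\
\Big|\frac d{dt}\langle Q\xi,\xi\rangle\Big|&\le C\big(k_N^2+D_N+|u|^2\big).\label{tr2}
\end{align}
The constants depend only on $\kappa,\lambda,a,b$. In particular, they do not depend on $N$ or on $\dim\CR$.
\end{lem}

\begin{proof}
By Lemma \ref{Lin}, a basis of $\CR$ evolves into linearly independent strong solutions of \eqref{lin}. Let $\Psi(t)$ be the operator with these columns. Then $Q=\Psi(\Psi^*\Psi)^{-1}\Psi^*$ is absolutely continuous, and $\dot Q=Q^\perp DF(u)Q+(Q^\perp DF(u)Q)^*$. Thus
\begin{equation}\label{ric}
\frac12\frac d{dt}\langle Q\xi,\xi\rangle=-\kappa\langle\rA Q\xi,Q^\perp\xi\rangle-\langle\bs(u,Q\xi),Q^\perp\xi\rangle.
\end{equation}
We have $\|\xi\|\le k_N$ and, by the Cauchy--Schwarz inequality, $\|Q\xi\|^2\le k_N^2+D_N$. With \eqref{Best} this gives \eqref{tr2}.

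Now sum \eqref{ric} over $\xi=e_1,\dots,e_{2N}$. Since $Q_{ii}=\sum_jQ_{ij}^2$, the viscous terms add up to
\[
\kappa\sum_{i\le2N}\sum_j(\lambda_j-\lambda_i)Q_{ij}^2=\kappa\sum_{i\le2N<j}(\lambda_j-\lambda_i)Q_{ij}^2\ge\kappa(1-\lambda^{-2})D_N.
\]
The terms with $i,j\le2N$ have cancelled by symmetry. The remaining terms add up to
\[
-\sum_j\langle\bs(u,e_j),y_j\rangle,\qquad\text{where }y_j=Q^\perp\Pi_NQe_j.
\]
From $|y_j|\le|\Pi_NQe_j|$ we get $\sum_{j>2N}\lambda_j|y_j|^2\le D_N$. We also have
\[
\sum_j|y_j|^2=\tr(\Pi_NQ)-\tr(\Pi_NQ\Pi_NQ)=\sum_{i\le2N<j}Q_{ij}^2\le k_N^{-2}D_N.
\]
Hence $\sum_j\max\{\lambda_j,k_N^2\}|y_j|^2\le2D_N$. On the other hand, \eqref{loc} gives
\[
\sum_j\frac{|\bs(u,e_j)|^2}{\max\{\lambda_j,k_N^2\}}\le C\sum_n\min\{1,k_n^2/k_N^2\}\sum_{|p-n|\le4}|u_p|^2\le C|u|_N^2.
\]
The remaining terms are therefore at most $CD_N^{1/2}|u|_N$ in modulus, and Young's inequality gives \eqref{tr1}.
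\end{proof}

\section{Deterministic estimates}\label{AppB}

The two lemmas below are standard consequences of \eqref{canc} and \eqref{Best}.

\begin{lem}\label{Det}
For $x\in\h$ and $Z\in L^4(0,T;\h)$, the problem
\[
\dot v=f-\kappa\rA v-\bb(v+Z,v+Z),\qquad v(0)=x,
\]
has a unique solution in $C([0,T];\h)\cap L^2(0,T;\ve)$. It satisfies
\begin{equation}\label{energy}
\frac d{dt}|v|^2+\kappa\|v\|^2\le C\big(|f|^2+|Z|^2|v|^2+|Z|^4\big).
\end{equation}
If $x^i\wto x$ and $Z^i\to Z$ in $L^4(0,T;\h)$, then $v^i\to v$ in $L^4(0,T;\h)$, and in $C([t_0,T];\h)$ for every $t_0>0$.
\end{lem}

\begin{proof}
We have $|\langle\bb(v+Z,v+Z),v\rangle|=|\langle\bb(v+Z,Z),v\rangle|\le C(|v|+|Z|)|Z|\,\|v\|$. This gives \eqref{energy}, also for Galerkin approximations. These are thus bounded in $L^\infty(\h)\cap L^2(\ve)$, with derivatives bounded in $L^2(\ve^*)$. By the Aubin--Lions lemma a subsequence converges in $L^2(\h)$, and its limit is a solution. For two solutions,
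\[
\frac d{dt}|v-v'|^2\le C|v+Z+v'+Z'|^2\big(|v-v'|^2+|Z-Z'|^2\big),
\]
which gives uniqueness.

The same compactness argument and uniqueness show that $v^i\to v$ in $L^2(\h)$, and so in $L^4(\h)$. Every subsequence then has a further subsequence converging in $\h$ at some time before $t_0$. The last inequality gives its uniform convergence on $[t_0,T]$.
\end{proof}

\begin{lem}\label{Lin}
For $u\in L^2(0,T;\h)$, equation \eqref{lin} defines a strongly continuous evolution family $J_{s,t}$ on $\h$, of norm at most $\exp\int_s^t\gamma(u)$. It depends continuously on $u$ in operator norm, uniformly in $s,t$, and it is compact for $s<t$. Solutions with data in $\ve$ belong to $H^1(\h)\cap L^2(D(\rA))$, and they never vanish unless the data vanish. The function $\phi(t)=J_{t,T}^*\phi$ satisfies
\begin{equation}\label{adj}
-\frac d{dt}|\phi|^2+\kappa\|\phi\|^2\le2\gamma(u)|\phi|^2.
\end{equation}
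\end{lem}

\begin{proof}
By \eqref{canc} and \eqref{Best}, solutions of \eqref{lin} and their Galerkin approximations satisfy
\[
\frac d{dt}|w|^2+\kappa\|w\|^2\le2\gamma(u)|w|^2,\qquad\frac d{dt}\|w\|^2+\kappa|\rA w|^2\le C|u|^2\|w\|^2.
\]
This gives existence, uniqueness, the norm bound and the regularity. It also shows that $J_{s,t}$ maps $\h$ boundedly into $\ve$ for $s<t$. Strong continuity follows from the continuity of solutions and the bound $|J_{s,t}\xi-\xi|\le C_\xi\int_s^t(1+|u|)$ for $\xi\in\hf$. Continuity in $u$ follows from
\[
\frac d{dt}|w-w'|^2\le C|u|^2|w-w'|^2+C|u-u'|^2|w'|^2.
\]
The backward adjoint equation has the same quadratic form as \eqref{lin}, which gives \eqref{adj}.

Non-vanishing is the argument of Bardos and Tartar \cite{BT}. While $w\ne0$, the quotient $r=\|w\|^2/|w|^2$ satisfies
\[
\tfrac12|w|^2\dot r=-\kappa|(\rA-r)w|^2-\langle\bs(u,w),(\rA-r)w\rangle\le C|u|^2\|w\|^2.
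\]
So $r$ stays bounded. Then $\frac d{dt}\log|w|\ge-\kappa r-C|u|\sqrt r$ keeps $|w|$ away from zero.
\end{proof}

\end{document}
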